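# Unstable resonant frequencies of the hydrodynamic vortex: a complete classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify all growing sound modes of the hydrodynamic vortex with a reflecting core, for every circulation, core radius and azimuthal number $m$. Let $M$ be the Mach number at the core. There is exactly one growing mode for each zero in $(0,mM)$ of the Bessel function $J_m$ (soft core) or of $J_m'$ (rigid core). Every such frequency is simple, and the modulus of the $n$th mode has exactly $n$ maxima. We derive the frequencies near each threshold, correcting the formula in the literature, and at large $m$, with an error that is uniform over all growing modes. We also determine the behavior of the largest growth rate as $M\to1$ and as $M\to\infty$.

*Keywords:* Vortex flow; Klein-Gordon equation; ergoregion instability; oscillation theorem

PACS Nos.: 02.30.Hq, 04.70.-s, 43.20.+g, 47.35.Rs

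## 1. Introduction

In general relativity, rotation can create an ergoregion, where a field may carry negative energy. A black hole absorbs this energy. Friedman [1] argued that it accumulates when there is no horizon, and Moschidis [2] proved that the local energy of suitable scalar waves is then unbounded. That theorem provides neither growing modes nor an exponential rate.

Sound in a moving fluid propagates like a scalar field in a curved spacetime [3,4], which brings rotational instabilities within reach of experiment [5]. The simplest acoustic geometry with an ergoregion and no horizon is the hydrodynamic vortex.

Oliveira, Cardoso and Crispino [6] placed a reflecting cylinder at its center and found growing modes numerically. Hod [7] showed that static modes occur at zeros of Bessel functions and identified them with the onset of instability. This leaves open whether a growing mode appears at each zero, whether it persists, and whether there are others. Vieira [8] solved the radial equation by double confluent Heun functions and proposed the spectrum $\omega=-Bm\pm ic\sqrt{m^2+3n^2-n}$. Hod [9] later gave a formula for the frequencies near threshold. We shall see that neither formula describes the growing modes.

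Here we classify the unstable spectrum for all values of the parameters (Theorem 1). We then obtain the frequencies near threshold (Theorem 2) and at large $m$ (Theorem 3), and both limits of the largest growth rate (Theorem 4). The main new tool is a monotone quantity for the radial equation at complex frequency.

Several ideas come from earlier work. The monotone quantity is in the spirit of the Sonin-Pólya argument for real equations [10]; a Sturm theorem for the *real* roots of quadratic pencils is given in Ref. [11]. Our count uses Pontryagin's theorem [12], which has been applied to the charged Klein-Gordon equation [13]. Formal WKB growth rates are known for rotating stars [14] and for other vortices [15,16]. Siemonsen [17] observed numerically that boson stars have finitely many unstable overtones, with growth rates that follow a power law at low frequency. The shear flow that appears as $M\to\infty$ was studied by Narayan, Goldreich and Goodman [18].

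Section 2 describes the background, Sec. 3 studies the radial solutions, and Sec. 4 determines the frequencies. Section 5 contains our conclusions.

## 2. Hydrodynamic vortex background

A fluid with constant sound speed $c$ and angular velocity $\Omega=B/r^2$ has the acoustic metric [4,6]

$$ds^2=-c^2dt^2+dr^2+r^2(d\phi-\Omega\,dt)^2. \tag{1}$$

Its ergoregion is $r<r_e=|B|/c$. We take $B>0$.

Every nonaxisymmetric radial solution is $O(r^{1/2})$ on the axis, so regularity there selects no frequencies. Following Refs. [6,7,9], we restrict the fluid to $r\ge r_0$. At $r_0$ we impose the Dirichlet condition (D, soft core) or the Neumann condition (N, rigid core). The Mach number and angular velocity at the core are

$$M=\frac{r_e}{r_0},\qquad \Omega_0=\frac{B}{r_0^2}. \tag{2}$$

## 3. Solutions of the covariant Klein-Gordon equation

In the metric (1), the massless Klein-Gordon equation reads

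$$D_t^2\Psi=c^2\nabla^2\Psi,\qquad D_t=\partial_t+\Omega\,\partial_\phi. \tag{3}$$

An *unstable mode* is a nonzero solution $\Psi=R(r)e^{im\phi-i\omega t}$ with $\operatorname{Im}\omega>0$ that obeys the core condition and is outgoing at infinity. Such a solution decays in $r$.

For $m=0$, multiplication by $\bar R$ and integration give $\omega^2>0$, so there is no unstable mode. Complex conjugation sends $(m,\omega)$ to $(-m,-\bar\omega)$. We therefore assume $m\ge1$.

### 3.1. Radial equation

Set

$$r=r_0e^x,\qquad \mu=mM,\qquad \omega=m\Omega_0w,\qquad w=\alpha+i\gamma. \tag{4}$$

With primes denoting $d/dx$, Eq. (3) becomes

$$R''+QR=0,\qquad Q=\sigma^2-m^2,\qquad \sigma=\mu(we^x-e^{-x}). \tag{5}$$

This is the Mathieu form of the Heun equation of Ref. [8]. With $s=e^x$, the outgoing solution is $R=s^{-1/2}e^{i\mu ws}v(s)$, where

$$v(s)=1+\int_s^\infty\frac{e^{2i\mu w(p-s)}-1}{2i\mu w}\left[\frac{m^2-\frac14+2\mu^2w}{p^2}-\frac{\mu^2}{p^4}\right]v(p)\,dp. \tag{6}$$

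Iteration shows that $R$ and $R'$ are continuous in $(w,\mu)$ for $\gamma\ge0$, $w\ne0$, and analytic for $\gamma>0$. For $\gamma>0$ they decay like $\exp(-\mu\gamma e^x)$, up to powers of $e^x$, while every independent solution grows. The unstable frequencies are the zeros with $\gamma>0$ of

$$\Delta(w)=R(0)\quad\text{(D)},\qquad \Delta(w)=R'(0)\quad\text{(N)}.$$

The multiplicity of a frequency is the order of the zero.

Write $Q=U+iV$, so that

$$U=\mu^2(e^{-x}-\alpha e^x)^2-\mu^2\gamma^2e^{2x}-m^2,\qquad V=2\mu^2\gamma(\alpha e^{2x}-1). \tag{7}$$

The intensity $\xi=|R|^2$ and the flux $F=\operatorname{Im}(\bar RR')$ obey

$$F'=-V\xi,\qquad \xi''=2|R'|^2-2U\xi,\qquad (|R'|^2)'=-U\xi'-2VF. \tag{8}$$

Both core conditions give $F(0)=\xi'(0)=0$. For real $w\neq0$ the outgoing solution has $F=\mu w$. Hence **$\Delta$ has no nonzero real root**.

For an unstable mode, multiplication of Eq. (5) by $\bar R$ gives

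$$\mathcal D\equiv\int_0^\infty(|R'|^2+m^2\xi)\,dx=\int_0^\infty\sigma^2\xi\,dx. \tag{9}$$

The imaginary part is $\int\xi=\alpha\int e^{2x}\xi$. Inserting this in the real part and using $e^{-2x}\le1$, we get a semicircle bound of Howard's type [19]:

$$\alpha^2+\gamma^2<(1-M^{-2})\,\alpha. \tag{10}$$

Thus $M>1$ and $0<\alpha<1$. The function $V$ changes sign only at the corotation point $x_c=-\frac12\ln\alpha>0$. The flux rises from zero on $[0,x_c]$ and then falls to zero at infinity, so

$$F(x)>0\qquad(x>0). \tag{11}$$

Multiplying instead by $(\bar w-e^{-2x})\bar R$ and taking the imaginary part gives

$$\gamma\Big(\mathcal D+\int|\sigma|^2\xi\Big)=2\int e^{-2x}F<\frac{\mathcal D}{m}.$$

By Eq. (9), $\int|\sigma|^2\xi\ge\mathcal D$. Therefore

$$\operatorname{Im}\omega=m\gamma\,\Omega_0<\tfrac12\Omega_0. \tag{12}$$

The growing frequencies proposed in Ref. [8] have $\alpha<0$, which Eq. (10) excludes for every core radius. They were obtained by requiring $R$ to be a polynomial in $(r^2+1)/(r^2-1)$. A nonconstant polynomial of this kind has a pole at the ordinary point $r=1$, so it cannot solve the radial equation.

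### 3.2. Shape of the amplitude

Fix an unstable mode, and regard $U$ and $V$ as functions on the whole line. We have

$$U=\mu^2\left[(\alpha^2-\gamma^2)e^{2x}+e^{-2x}\right]-\beta,\qquad\beta=2\mu^2\alpha+m^2,$$

and $U(x_c)<0$. If $\alpha>\gamma$, then $U$ is convex and has two zeros $x_-<x_c<x_+$. Otherwise $U$ decreases and has one zero $x_-<x_c$, and we put $x_+=\infty$. Equation (7) gives $x_-<\ln M$.

In the regions $x<x_-$ and $x>x_+$ we have $U>0$. Both $U'$ and $V$ are negative in the first region and positive in the second. In both regions,

$$U'^2-UU''=4\left[\beta U+\beta^2-4\mu^4(\alpha^2-\gamma^2)\right]>0,\qquad (V/U)'<0. \tag{13}$$

The second inequality holds because

$$2\mu^2\gamma\,\frac UV=\mu^2(\alpha-e^{-2x})+\frac{\mu^2\gamma^2e^{2x}+m^2}{1-\alpha e^{2x}},$$

and both terms have positive derivative for $x\ne x_c$.

In these two regions define

$$k=\sqrt U,\qquad a=\frac{k'+V}{2k},\qquad P=|R'-ikR|^2,\qquad G=\xi'+\frac Pa. \tag{14}$$

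Here $a=a_1+a_2$, where $a_1=U'/4U$ and $a_2=kV/2U$ have the same sign. In particular $a\neq0$. Equation (13) gives $a_1'<0$ and $a_2'<2a_1a_2$, so $a'<a^2$.

Since $P=|R'|^2+k^2\xi-2kF$, Eq. (8) gives

$$P'=2(k'+V)(k\xi-F)=a\,(2P-\xi'').$$

Consequently,

$$G'=\Big(2-\frac{a'}{a^2}\Big)P\ \ge\ P. \tag{15}$$

The function $P$ cannot vanish on an interval, since $R'=ikR$ and Eq. (5) would imply $k'+V=0$. Hence $G$ is strictly increasing in each region. At the turning points $|a|\to\infty$, so $G(x_\pm)=\xi'(x_\pm)$.

We now move inward from infinity.

*Outer region.* If $x_+<\infty$, then $G\to0$ at infinity and $a>0$, so $\xi'\le G<0$ for $x\ge x_+$. Moreover $|\xi'|\le2|R|\sqrt P$, so $G<0$ implies

$$|R'-ikR|\le2a|R|\qquad(x>x_+). \tag{16}$$

*Barrier.* On $(x_-,x_+)$, Eq. (8) gives $\xi''>0$. At the right end $\xi'\le0$, also when $x_+=\infty$. Thus $\xi'<0$ on all of $[x_-,\infty)$. Since $\xi'(0)=0$, it follows that $x_->0$.

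*Inner region.* Here $G<\xi'(x_-)<0$. Suppose that $\xi'=\xi''=0$ at a point of $[0,x_-)$. Then $|R'|=k|R|\ne0$ and $R'/R$ is imaginary. Since $F\ge0$, this forces $R'=ikR$. Hence $G=0$, a contradiction.

Call a local maximum of $\xi$ on $[0,\infty)$ a *crest*, the endpoint included. We have proved the following.

**Lemma.** *For every unstable mode, $0<x_-<\ln M$ and $\xi'<0$ on $[x_-,\infty)$. Every critical point of $\xi$ in $[0,\infty)$ has $\xi''\ne0$.*

The point $x=0$ is always critical, and all critical points are nondegenerate and lie in a bounded interval. The number of crests is therefore the same for all unstable modes with sufficiently close values of $(w,\mu)$.

## 4. Resonant frequencies

Fix $m$. Let $j_1<j_2<\dots$ be the positive zeros of $J_m$ in case D, and of $J_m'$ in case N. All of them exceed $m$. Standard properties of Bessel, Airy and parabolic cylinder functions are taken from Ref. [20].

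### 4.1. Number and labelling

We first count the frequencies, assuming that $\mu$ is none of the $j_n$.

Let $\mathcal H$ be $H_0^1(0,\infty)$ in case D and $H^1(0,\infty)$ in case N, with squared norm $\int(|R'|^2+m^2|R|^2)$. Let $\ell$ be the Hermitian form on $\mathcal H$ associated with

$$L=-\frac{d^2}{dx^2}+m^2-\mu^2e^{-2x}.$$

Multiplication by $e^{-x}$ is compact and injective from $\mathcal H$ to $L^2$. The eigenfunctions of $-R''+m^2R=j^2e^{-2x}R$ therefore form an orthogonal basis of $\mathcal H$. They are Hod's static modes $J_m(j_ne^{-x})$. After normalization, $\ell$ is diagonal in this basis, with entries $1-\mu^2/j_n^2$.

Thus $\mathcal H\oplus L^2$, with the energy form $\ell(R,R)+\|\Pi\|^2$, is a Pontryagin space. Its number of negative squares is

$$N=\#\{n:\ j_n<\mu\}. \tag{17}$$

On this space consider

$$A=\begin{pmatrix}0&e^{-x}\\ e^{-x}L&2\mu e^{-2x}\end{pmatrix}. \tag{18}$$

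The upper right entry, on its maximal domain, is closed and densely defined from $L^2$ to $\mathcal H$. The lower left entry is defined as its adjoint with respect to $\ell$, which imposes the core condition. The diagonal entry is bounded and symmetric. Hence $A$ is self-adjoint for the energy form.

An eigenvector with eigenvalue $\mu w$ consists of a solution $R\in\mathcal H$ of Eq. (5) obeying the core condition, and $\Pi=\mu we^xR\in L^2$. For real $w\ne0$, nonzero solutions oscillate with amplitude $e^{-x/2}$, so $\Pi\notin L^2$. The value $w=0$ is excluded because $\mu\ne j_n$. So $A$ has no real eigenvalue.

For $\gamma>0$, Eq. (5) has only one decaying solution up to a factor. By induction, a Jordan chain at $w$ is then given by the Taylor coefficients in $w$ of the outgoing solution times a polynomial that is nonzero at that point. The chain obeys the core condition exactly up to the order of the zero of $\Delta$. Hence the algebraic multiplicities of $A$ and $\Delta$ agree.

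Pontryagin's theorem [12] states that a self-adjoint operator in a space with $N$ negative squares has an $N$-dimensional invariant subspace on which its eigenvalues have nonnegative imaginary part. There are thus at least $N$ unstable frequencies. Conversely, the form vanishes on the span of the root vectors belonging to the open upper half-plane, and such a subspace has dimension at most $N$. **The total multiplicity is therefore exactly $N$.**

We next let $\mu>0$ vary. Let $N_n(\mu)$ be the total multiplicity of the unstable modes with $n$ crests. Take a sequence of such modes with $\mu\to\mu_*$. By Eq. (10) their frequencies are bounded. By Sec. 3.1, any limit point is either zero or an unstable frequency at $\mu_*$.

Suppose that $w\to0$, and normalize $(R,R')$ at $x=0$ to $(0,1)$ or $(1,0)$. Then $R$ converges locally in $C^2$ to a solution of $LR_*=0$. By the Lemma, $|R_*|$ is nonincreasing for large $x$. Hence $R_*\propto J_m(\mu_*e^{-x})$, and $\mu_*=j_{n'}$ for some $n'$.

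The positive zeros of $J_m$ and $J_m'$ are simple and interlace. So $R_*^2$ has only nondegenerate critical points and exactly $n'$ crests. Convergence in $C^2$ gives $n'=n$.

Thus modes with $n$ crests can reach the boundary of the upper half-plane only at $\mu=j_n$. Hurwitz's theorem and the Lemma show that $N_n$ is constant on each side of $j_n$.

By Eq. (10), $N_n=0$ for $\mu\le m$, and hence for $\mu<j_n$. Also $N_n(j_n)=0$, since an unstable mode would persist at slightly smaller $\mu$. For $j_n<\mu<j_{n+1}$, the count (17) gives $N_1+\dots+N_n=n$. By induction, $N_n=1$ for all $\mu>j_n$. This proves our main result.

**Theorem 1.** *Let $m\ge1$ and $M>0$. For each $n$ with $j_n<mM$ there is exactly one unstable frequency $\omega_n$ whose mode has $n$ crests, and there are no other unstable frequencies. Each $\omega_n$ is simple, is analytic in $M$ for $M>j_n/m$, obeys Eqs. (10) and (12), and tends to zero as $M\downarrow j_n/m$. All crests lie inside the ergoregion.*

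In particular, unstable branches never merge and never become stable again as $M$ increases. By interlacing, a rigid core has either as many unstable modes as a soft core or one more. This proves the observation of Ref. [6] that instability in case D implies instability in case N.

**Table 1.** Number of unstable modes (D, N), read from the tabulated Bessel zeros.

| $m$ | $M=2$ | $M=5$ | $M=10$ |
|---|---|---|---|
| 1 | 0, 1 | 1, 1 | 2, 3 |
| 2 | 0, 1 | 2, 3 | 5, 6 |
| 3 | 0, 1 | 3, 4 | 8, 8 |

### 4.2. Frequencies near threshold

Fix $m$ and $n$, and let $\varepsilon=\mu/j_n-1\downarrow0$, so that $w\to0$. Put $R_*=J_m(j_ne^{-x})$ and $X=-\ln(\mu|w|)$.

Rescale $s$ by $\mu|w|$ in Eq. (6). With a suitable normalization, $R=H_m^{(1)}(\mu we^x)+o(1)$ for bounded $x-X$. This holds uniformly in $\arg w$, and also for the first derivative.

On $[0,X]$, the function $u=e^{m(x-X)}R$ satisfies

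$$u'(x)=u'(X)e^{-2m(X-x)}+\int_x^Xe^{-2m(p-x)}\sigma^2u\,dp,\qquad|\sigma(x)|\le \mu e^{-x}+e^{x-X}.$$

Gronwall's inequality bounds $u$ and $u'$ uniformly. The same equation then gives $\int_h^{X-h}|u'|\,dx\le Ce^{-h}$.

By the core condition, every local limit of $e^{-mx}u$ is a multiple of $R_*$. We fix the multiple by comparing $u(h)$ with $u(X-h)$, letting first $w\to0$ and then $h\to\infty$. For this we use $J_m(s)\sim(s/2)^m/m!$ and $H_m^{(1)}(s)\sim-i(m-1)!(2/s)^m/\pi$. After a change of normalization, we obtain

$$R\to R_*\ \text{locally},\qquad |R|+|R'|\le Ce^{-mx}\ \text{ on }[0,X], \tag{19}$$

and, near $x=X$,

$$R=\frac{i\pi(\mu^2w/4)^m}{m!\,(m-1)!}\left[H_m^{(1)}(\mu we^x)+o(1)\right]. \tag{20}$$

Define

$$\nu_0=\int_0^\infty R_*^2\,dx=\int_0^{j_n}J_m(s)^2\frac{ds}s,$$

$$\nu_2=\int_0^\infty e^{-2x}R_*^2\,dx=\frac12\left[J_m'(j_n)^2+\Big(1-\frac{m^2}{j_n^2}\Big)J_m(j_n)^2\right].$$

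Green's identity for $R$ and $R_*$, together with Eq. (19), gives

$$\int_0^X\left[(\mu^2-j_n^2)e^{-2x}-2\mu^2w+\mu^2w^2e^{2x}\right]RR_*\,dx=O(|w|^{2m}).$$

The last term on the left contributes $O(|w|^2X)=o(|w|)$. Dominated convergence gives $w=(\nu_2/\nu_0)\,\varepsilon\,[1+o(1)]$. In particular, $\arg w\to0$.

Integrating $F'=-V\xi$ gives $F(X)=2\mu^2\gamma\,[\nu_0+o(1)]$. Equation (20) gives a second expression for $F(X)$, since the Hankel function has flux $2/\pi$ at positive argument. Equating the two proves the following.

**Theorem 2.** *As $\varepsilon=mM/j_n-1\downarrow0$, the frequency $\omega_n=m\Omega_0(\alpha+i\gamma)$ satisfies*

$$\alpha\sim\frac{\nu_2}{\nu_0}\,\varepsilon,\qquad \gamma\sim\frac{\pi}{j_n^2\,\nu_0\,[m!\,(m-1)!]^2}\left(\frac{j_n^2\,\nu_2\,\varepsilon}{4\nu_0}\right)^{2m}. \tag{21}$$

Reference [9] gives instead $\omega\propto\varepsilon^{1/2m}e^{i\pi/4m}$. Its matching drops the term $-2\mu^2w$ of $Q$, whose effect is larger than the $O(w^{2m})$ effect that is retained.

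### 4.3. Large azimuthal number

For any unstable mode, put $y=x-x_c$ and

$$f=M^2(e^{-x}-\alpha e^x)^2-1=\frac{\sinh^2y}{\sinh^2d}-1,\qquad \sinh d=\frac1{2M\sqrt\alpha}. \tag{22}$$

Since $U\le m^2f$ and $U>0$ at the core, the inner zero $x_t=x_c-d$ of $f$ is positive. It is also less than $\ln M$. Define

$$I=\int_0^{x_t}\!\sqrt f\,dx,\qquad T=-\frac{\partial I}{\partial\alpha}=\int_0^{x_t}\frac{M^2(1-\alpha e^{2x})}{\sqrt f}\,dx,$$

$$S=\int_{-d}^d\!\sqrt{-f}\,dy=\frac{2\,[K(\kappa)-E(\kappa)]}{\kappa},\qquad\kappa=(1+4M^2\alpha)^{-1/2}. \tag{23}$$

Here $K$ and $E$ are the complete elliptic integrals of modulus $\kappa$. In the rest of this subsection, the arguments of $\xi$ and $F$ are values of $y$.

*A preliminary bound.* Let $y_l=-ld/4$. On $[y_3,0]$ we have $U\le-m^2/4$. There $\xi$ decreases, and Eq. (8) gives both $\xi''\ge m^2\xi/4$ and $\xi''\ge2mF$. Since $F$ increases for $y<0$,

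$$\xi(y_3)\ge\xi(y_2)\cosh\frac{md}8,\qquad \frac{md}2F(y_1)\le-\xi'(y_1)\le\frac4d\,\xi(y_2).$$

On the other hand,

$$F(y_1)\ge\int_{y_4}^{y_3}|V|\xi\,dy\ge\tfrac12\mu^2\gamma d\,(1-e^{-3d/2})\,\xi(y_3).$$

Thus every unstable mode satisfies

$$m\gamma\le\frac{16}{\mu^2d^3(1-e^{-3d/2})\cosh(md/8)}. \tag{24}$$

Now let $M\le M_0$ and $m\to\infty$. All constants below depend only on $M_0$. We have $d\ge d_0=\operatorname{arsinh}(1/2M_0)$. From the core to $y=d+1$, the difference $g=m^2f-Q$ and its derivative are $O(m^2\gamma e^{4d})$. By Eq. (24), this is $O(e^{-md/10})$.

*Airy approximation.* We treat the intervals $-x_c\le y\le0$ and $0\le y\le d+1$ separately. On each, define $\zeta$ by $\zeta\zeta'^2=-f$, with $\zeta=0$ at the zero of $f$, and put $\tau=m^{2/3}\zeta$. Olver's theorem (Ref. [21], Chap. 11, Theorem 3.1) allows complex $g$ and gives the following. If

$$\int\left|\,|f|^{-1/4}\big(|f|^{-1/4}\big)''-g|f|^{-1/2}-\tfrac5{16}|f|^{1/2}|\zeta|^{-3}\right|dy \tag{25}$$

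is bounded, then Eq. (5) has solutions

$$\mathcal A=\sqrt\pi\,m^{1/6}|\zeta'|^{-1/2}[\operatorname{Ai}(\tau)+e_-],\qquad \mathcal B=\sqrt\pi\,m^{1/6}|\zeta'|^{-1/2}[\operatorname{Bi}(\tau)+e_+],$$

where, for $l=0,1$ and $\tau_+=\max(\tau,0)$,

$$|\partial_\tau^le_\pm|\le Cm^{-1}(1+|\tau|)^{l/2-1/4}\exp\big(\pm\tfrac23\tau_+^{3/2}\big). \tag{26}$$

To bound (25), put $s=|y|-d$, so that $f=(\cosh s+\coth d\,\sinh s)^2-1$. For $-d_0/2\le s\le1+\ln M_0$, these functions lie in a compact analytic family with a single simple zero. On the remaining range,

$$f\le e^{-d_0}-1,\qquad |f'|+|f''|\le Ce^{2s},\qquad \zeta^3\ge s^2/C.$$

The contribution of $g$ is exponentially small. Hence (25) is uniformly bounded.

*Matching.* At $y=d+1$ we have $a=O(1)$, so Eq. (16) gives $R'/R=im\sqrt f\,[1+O(1/m)]$. On the right interval, therefore,

$$R=q\left[\mathcal B+\big(i+O(1/m)\big)\mathcal A\right],\qquad F(d+1)=m|q|^2[1+O(1/m)]$$

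for some constant $q$. At $y=0$ this gives $R=qe^{mS/2}$ and $R'=-mR$, with relative errors $O(1/m)$. We may thus normalize the solution on the left interval so that

$$R=\mathcal A+O(m^{-1}e^{-mS})\,\mathcal B,\qquad F(d+1)=\frac m4e^{-2mS}[1+O(1/m)]. \tag{27}$$

Since $\frac23\tau_+^{3/2}\le mS/2$, the $\mathcal B$ term obeys the same bound as the error in $\mathcal A$.

*Real part.* At the core $\tau=-z$, where $\frac23z^{3/2}=mI$. Let $-z_1>-z_2>\dots$ be the zeros of $\operatorname{Ai}$ in case D, and of $\operatorname{Ai}'$ in case N. By Eqs. (26) and (27), the core condition gives

$$z^{3/2}=z_{n'}^{3/2}+O(m^{-2/3})$$

for some $n'$.

All critical points of $\xi$ have $\tau<0$. There, up to positive factors, $\xi'$ and $\xi''$ are respectively

$$\operatorname{Ai}\operatorname{Ai}'+O(m^{-2/3}),\qquad \operatorname{Ai}'^2-|\tau|\operatorname{Ai}^2+O(m^{-2/3})(1+|\tau|)^{1/2}.$$

So there is exactly one crest near each of the first $n'$ zeros of $\operatorname{Ai}'$, and no other. Hence $n'$ is the label $n$ of Theorem 1.

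*Imaginary part.* Equation (8) gives

$$F(d+1)=2m^2\gamma\int_{-x_c}^{d+1}M^2(1-e^{2y})\,\xi\,dy. \tag{28}$$

The range $y>0$ contributes $O(e^{2d-mS})$ to the integral, because $\xi$ decreases there. This is negligible, since $S\ge\pi d/2$.

For $y<0$, put $\varphi=M^2(1-e^{2y})/\zeta'^2$. This function is bounded above and away from zero where $\zeta\le0$, and $d\varphi/d\zeta$ is polynomially bounded in $\zeta$. We have

$$T=m^{-1/3}\int_{-z}^0\varphi\,|\tau|^{-1/2}d\tau,\qquad m^{-1/3}/C\le T\le C.$$

The integral in Eq. (28) equals $\pi m^{-1/3}\int\varphi\operatorname{Ai}^2d\tau+O(T/m)$.

The function $\rho=\operatorname{Ai}'^2-\tau\operatorname{Ai}^2-\pi^{-1}\sqrt{(-\tau)_+}$ is $O(1/|\tau|)$ as $\tau\to-\infty$ and decays exponentially as $\tau\to+\infty$. It satisfies $\operatorname{Ai}^2=(2\pi)^{-1}|\tau|^{-1/2}\mathbf 1_{\tau<0}-d\rho/d\tau$. Integration by parts gives

$$\begin{aligned}\pi m^{-1/3}\!\int\varphi\operatorname{Ai}^2d\tau&=\frac T2+\pi m^{-1/3}\left[\varphi_{\rm core}\,\rho(-z)+O\big(m^{-2/3}\ln(2+z)\big)\right]\\&=\frac T2\left[\chi(z)+O(m^{-2/3})\right],\end{aligned}$$

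where

$$\chi(z)=\pi z^{-1/2}\left[\operatorname{Ai}'(-z)^2+z\operatorname{Ai}(-z)^2\right].$$

For $z\ge1/2$, the function $\chi$ is positive, has bounded derivative, and tends to 1 at infinity. Combining this with Eqs. (27) and (28) proves the following.

**Theorem 3.** *As $m\to\infty$, uniformly for $1<M\le M_0$ and for all $n$ with $j_n<mM$,*

$$mI(\alpha)=\frac23z_n^{3/2}+O(m^{-2/3}),\qquad \operatorname{Im}\omega_n=\frac{\Omega_0\,e^{-2mS(\alpha)}}{4\chi(z_n)\,T(\alpha)}\left[1+O(m^{-2/3})\right], \tag{29}$$

*where $\alpha=\operatorname{Re}\omega_n/(m\Omega_0)$.*

For large $n$, this has the usual WKB form [14]. The theorem also covers the lowest modes, for which $\chi$ matters at leading order, and modes arbitrarily close to threshold.

### 4.4. The fastest growing mode

For $M>1$ we have $d\ge1/(3M)$, so Eq. (24) gives

$$\operatorname{Im}\omega/\Omega_0\le C\,(M/m)^2e^{-m/(24M)}, \tag{30}$$

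with an absolute constant $C$. Since $j_1/m\to1$, Theorem 1 provides unstable modes for all large $m$. Hence the maximum

$$\Gamma=\max_{m,n}\operatorname{Im}\omega_n$$

is attained and is positive.

Let $(m,\omega,R)$ attain it. Then $\Phi=\bar Re^{im\phi-i\bar\omega t}$ solves Eq. (3) and decays like $e^{-\Gamma t}$. For any finite-energy solution $\Psi$, the product $\int(\bar\Phi D_t\Psi-\Psi D_t\bar\Phi)\,r\,dr\,d\phi$ is conserved. Only the $m$th harmonic of $\Psi$ contributes, so the product is bounded by $Ce^{-\Gamma t}\mathcal E^{1/2}$, where

$$\mathcal E=\int(|D_t\Psi|^2+c^2|\nabla\Psi|^2)\,r\,dr\,d\phi.$$

Thus $\mathcal E$ grows at least like $e^{2\Gamma t}$ for all initial data outside a closed hyperplane.

*Nearly sonic core.* Let $\delta=M-1\downarrow0$. We have $j_1=m+2^{-1/3}z_1m^{1/3}+O(m^{-1/3})$. By Theorem 1, every unstable mode has

$$m\ge m_*[1+o(1)],\qquad m_*=2^{-1/2}(z_1/\delta)^{3/2}.$$

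Since $f>0$ at the core, $\alpha<\delta$. Also $S=\ln(1/\alpha)+O(1)$. Equation (29) therefore gives, uniformly over all unstable modes,

$$\ln(\operatorname{Im}\omega_n/\Omega_0)=-2m\ln(1/\alpha)\,[1+o(1)]\le-2m_*\ln(1/\delta)\,[1+o(1)].$$

For the reverse bound, fix $\theta>1$ and take $m=\lceil\theta m_*\rceil$ and $n=1$. This mode exists for small $\delta$. On $[0,\delta]$ we have $f=2(\delta-\alpha-x)+O(\delta^2)$, so

$$I=\tfrac{2\sqrt2}3(\delta-\alpha)^{3/2}+O(\delta^2).$$

Equation (29) gives $\alpha/\delta\to1-\theta^{-2/3}$. Hence $\ln(\operatorname{Im}\omega_1/\Omega_0)\sim-2\theta m_*\ln(1/\delta)$. Letting $\theta\downarrow1$ shows that the upper bound is sharp.

*Thin core.* For $b>0$, let $W_b(Z)=D_{-1/2-ib}(e^{-i\pi/4}Z)$, where $D_\nu$ is the parabolic cylinder function. It solves

$$W_{ZZ}+(Z^2/4-b)W=0. \tag{31}$$

On a horizontal line with $\operatorname{Im}Z>0$, it is the only solution, up to a factor, that is square integrable at the right end. As $\operatorname{Re}s\to+\infty$ with $\operatorname{Im}s$ bounded,

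$$W_b(-s)\propto s^{-1/2}\left[e^{i\vartheta}(1+o(1))+\mathcal R\,e^{-i\vartheta}(1+o(1))\right],$$

where $\vartheta=s^2/4-b\ln s$ and $|\mathcal R|^2=1+e^{-2\pi b}$. This expansion may be differentiated.

It follows that $W_b$ grows at the left end of every such line. Since $|\mathcal R|>1$, Rouché's theorem also shows that $W_b$ and $W_b'$ have zeros with $\operatorname{Im}Z>0$. Define

$$\lambda_*=\sup\left\{2\sqrt b\,\operatorname{Im}Z:\ b>0,\ W_b(Z)=0\right\}>0, \tag{32}$$

with $W_b'$ in place of $W_b$ in case N.

To bound $\Gamma$ from below, fix such a zero and let $M\to\infty$ with $m=\lceil4bM\rceil$. Put $w=1+Z/\sqrt\mu$, with $Z$ in a small disc about the zero, and $Y=2\sqrt\mu\,x$. Equation (5) converges locally uniformly to Eq. (31) in the variable $Z+Y$.

Beyond corotation, the outgoing solution has $F=\int_x^\infty V\xi>0$. Normalize its Cauchy data at a fixed point $Y_1$ in that region. Every subsequential limit has $F\ge0$ for $Y\ge Y_1$. Since $F'=-V\xi$, the limit is square integrable there, and so is a multiple of $W_b(Z+Y)$.

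Hence $R/R(Y_1)\to W_b(Z+Y)/W_b(Z+Y_1)$, with first derivatives and uniformly on the disc. Hurwitz's theorem gives $\liminf\Gamma/\Omega_0\ge\lambda_*$.

To bound $\Gamma$ from above, take any sequence of unstable modes with $M\to\infty$ and $m\gamma\to\lambda>0$. By Eq. (30), $m=O(M)$. Put

$$\Lambda=\operatorname{Im}\sigma(x_-)=m\gamma Me^{x_-},\qquad Y=\Lambda(x-x_-).$$

Then $\Lambda\to\infty$, $m=O(\Lambda)$, $\mu=O(\Lambda^2)$ and $\operatorname{Re}\sigma(x_-)=-\sqrt{\Lambda^2+m^2}$. We also have

$$\sigma=\sigma(x_-)e^{Y/\Lambda}+2\mu e^{-x_-}\sinh(Y/\Lambda).$$

Along a subsequence, therefore,

$$\sigma/\Lambda\to p_0+i+p_1Y,\qquad p_0\le-1,\qquad p_1=\lim2\mu e^{-x_-}/\Lambda^2\ge0.$$

Normalize the Cauchy data at $Y=0$ and pass to a nonzero limit solution. By Eq. (11) and the Lemma, it has $F\ge0$, and its modulus is nonincreasing for $Y\ge0$.

If $p_1=0$, the limit equation is $R_{YY}+2ip_0R=0$. Its decaying solution has $F<0$, a contradiction. So $p_1>0$, and the limit equation is Eq. (31) in the variable $Z=\sqrt{2/p_1}\,(p_0+i+p_1Y)$.

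If $\Lambda x_-\to\infty$, then $F\ge0$ on the whole line. By $F'=-V\xi$, the limit is square integrable at both ends, which contradicts the growth of $W_b$. So the core stays at finite $Y$, and $x_-\to0$.

The core is then a zero of $W_b$ or $W_b'$, with $b=\lim m^2/(4\mu)=p_1\lambda^2/8$ and $\operatorname{Im}Z=\sqrt{2/p_1}$. Hence $\lambda=2\sqrt b\operatorname{Im}Z\le\lambda_*$. Together with Eq. (12), this proves the last result.

**Theorem 4.** *For every $M>1$ the vortex has a fastest growing mode, with rate $\Gamma>0$. Moreover,*

$$\ln\frac\Gamma{\Omega_0}\sim-\frac{\sqrt2\,z_1^{3/2}}{(M-1)^{3/2}}\ln\frac1{M-1}\quad(M\downarrow1),\qquad\frac\Gamma{\Omega_0}\to\lambda_*\in\big(0,\tfrac12\big]\quad(M\to\infty). \tag{33}$$

*Here $z_1=2.338\ldots$ for a soft core and $z_1=1.018\ldots$ for a rigid core, and $\lambda_*$ is given by Eq. (32).*

## 5. Conclusions

We have classified the unstable resonant frequencies of the hydrodynamic vortex for all values of its parameters. Each static mode of Ref. [7] gives rise to exactly one growing mode. That mode remains simple and unstable at every larger Mach number, and it is identified by the number of crests of its amplitude. There are no other growing modes.

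Equations (21) and (29) replace the formulas of Refs. [8,9] by expressions with proved ranges of validity. The frequencies depend on the ergosphere through the ratio $r_e/r_0$. Whenever this ratio exceeds one, generic perturbations grow exponentially, which strengthens the unboundedness result of Ref. [2] for this geometry. As the core shrinks, the largest rate diverges like $\lambda_*B/r_0^2$.

We have not classified the damped modes, and we have characterized $\lambda_*$ without evaluating it numerically.
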